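\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\vp{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\ul{\underline}
\newcommand\ol{\overline}

\begin{document}

\title[Locked fronts and sharp threshold]{Locked fronts and sharp threshold for the diffusive competition model with two free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the borderline between exclusion and coexistence for two invading competitors, each with its own free boundary, in a spherically symmetric setting. Du and Wu discovered that the two fronts may stay a bounded distance apart forever, and conjectured that this requires an exceptional parameter value. We prove the conjecture: for given initial data, at most one value of either Stefan coefficient produces such locked fronts. In fact every ordered perturbation of a locked solution, even of its initial data alone, separates the fronts at a linear rate. We also show that locked solutions exist exactly when the semi-wave of the superior species is slower than that of the inferior species spreading alone.
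\end{abstract}

\maketitle

\section{Introduction}

This paper settles a conjecture of Du and Wu \cite{DW2} on two competing species that invade $\R^N$ ($N\ge1$) simultaneously. Under spherical symmetry, and after the usual scaling, the model is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-d\Delta u=F(u,v):=\rho u(1-u-bv), & t>0,\ 0\le r<g(t),\\
v_t-\Delta v=G(u,v):=v(1-v-au), & t>0,\ 0\le r<h(t),\\
u_r(t,0)=v_r(t,0)=0, & t>0,\\
u=0 \mbox{ for } r\ge g(t),\quad v=0 \mbox{ for } r\ge h(t), & t>0,\\
g'(t)=-\mu u_r(t,g(t)),\quad h'(t)=-\nu v_r(t,h(t)), & t>0,\\
(u,v,g,h)|_{t=0}=(u_0,v_0,g_0,h_0).
\end{array}\right.
\end{equation}
Here $r=|x|$, the constants $d,\rho,a,b,\mu,\nu,g_0,h_0$ are positive, and
\[
u_0\in C^2([0,g_0]),\quad u_0'(0)=u_0(g_0)=0,\quad u_0>0 \mbox{ in } [0,g_0),
\]
with the same conditions on $v_0$ in $[0,h_0]$. We extend $u_0,v_0$ by zero. Initial data are regarded as points $(g_0,h_0,u_0(g_0\,\cdot),v_0(h_0\,\cdot))$ of a convex subset of $\R^2\times C^2([0,1])^2$. The fronts $g$ and $h$ increase to limits $g_\infty,h_\infty\le\infty$, and we say that $u$ \emph{spreads} if $g_\infty=\infty$.

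Guo and Wu \cite{GW} studied \eqref{P} for $N=1$ and $a>1>b$, so that $u$ is the superior competitor. The weak competition case $a,b<1$ was considered in \cite{Wu}. When $a>1>b$, two speeds govern the dynamics. One is the speed $s_\nu$ of $v$ in the absence of $u$ \cite{DL0,DG}. The other is the speed $c_\mu$ at which $u$ invades an established population of $v$, which Du, Wang and Zhou \cite{DWZ} determined by means of a semi-wave. If $u$ spreads, the following outcomes are possible:
\begin{itemize}
\item[(E)] (\emph{Exclusion of $v$}) $h_\infty<\infty$.
\item[(C)] (\emph{Chase-and-run coexistence}) $g(t)/t\to c_\mu$ and $h(t)/t\to s_\nu>c_\mu$.
\item[(L)] (\emph{Locking}) $g_\infty=h_\infty=\infty$ and $\sup_{t\ge 0}|g(t)-h(t)|<\infty$.
\end{itemize}
Solutions of type (C) were constructed by Du and Wu \cite{DW1}. The simulations in \cite{KLSD} displayed four behaviors, namely (E), (C), and two in which $u$ vanishes. Du and Wu \cite{DW2} then classified the long-time dynamics and found (L) as a fifth behavior. They conjectured that it occurs only when a parameter takes an exceptional value, which would explain its absence from the simulations. To our knowledge this has remained open. Recent work such as \cite{DLN} concerns models with a single front.

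To state the results, we fix $N,d,\rho$ and write $S=(u,v,g,h)$ for a solution together with its coefficients $\mu,\nu,a,b$. We write $\tilde S\succeq S$ if
\[
\tilde u_0\ge u_0,\quad \tilde v_0\le v_0,\quad \tilde\mu\ge\mu,\quad \tilde\nu\le\nu,\quad \tilde a\ge a,\quad \tilde b\le b,
\]
and $\tilde S\succ S$ if at least one of these is not an identity. A family $\{S_\sigma\}$ is \emph{increasing} if $S_{\sigma'}\succ S_\sigma$ for $\sigma'>\sigma$. Examples are obtained by taking $\sigma=\mu$, by taking $\sigma=1/\nu$, or by replacing $u_0$ with $\sigma u_0$. By comparison, the locked members of such a family form an interval. The question is whether this interval can contain more than one point.

\begin{theo}\label{main}
Fix $a>1>b$. Let $\{S_\sigma\}_{\sigma\in I}$ be an increasing family, where $I$ is an open interval and $\mu,\nu$ and the initial data depend continuously on $\sigma$. Then at most one $S_\sigma$ is locked. If $u$ spreads for every $\sigma$, there is $\sigma^*\in[\inf I,\sup I]$ with the following properties.
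\begin{itemize}
\item[(i)] For $\sigma>\sigma^*$, {\rm (E)} holds.
\item[(ii)] For $\sigma<\sigma^*$, $h-g$ is unbounded above, and {\rm (C)} holds provided that $c_\mu<s_\nu$. This proviso is automatic if $\mu$ or $\nu$ is strictly monotone in $\sigma$.
\item[(iii)] If $\sigma^*\in I$, then $S_{\sigma^*}$ is locked if and only if $c_\mu<s_\nu$ at $\sigma^*$.
\end{itemize}
\end{theo}

A sufficient condition for the spreading of $u$ is
\begin{equation}\label{Rc}
g_0\ge R_c:=R^*\sqrt{d/[\rho(1-b)]},
\end{equation}
where $R^*$ is the radius of the ball whose first Dirichlet eigenvalue is $1$. We will use the following known results on the two speeds.

\begin{prop}\label{known}
{\rm (i) (\cite{DG,BDK} and \cite[Lemma 2.1]{DW1})} For the one-species Stefan problem with equation $w_t-d\Delta w=\rho w(m-w)$, the front tends to infinity once its radius reaches $R^*\sqrt{d/(\rho m)}$. It then has an asymptotic speed, which is independent of the data and strictly increasing in the Stefan coefficient. Let $k_\mu$ and $s_\nu$ be these speeds for $u$ alone and for $v$ alone. For $s\in(0,s_\nu)$, the solution of
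\begin{equation}\label{q}
q''+sq'+q(1-q)=0,\quad q(0)=0,\quad q'(0)=-s_\nu/\nu
\end{equation}
satisfies $q'<0$ in $(-z_s,0]$ and $q'(-z_s)=0$ for some $z_s>0$, and $q(-z_s)\nearrow1$ as $s\nearrow s_\nu$.

{\rm (ii) (\cite[Theorems 1.1, 1.3 and Remark 2.10]{DWZ})} Let $a>1>b$. For each small $\delta\ge0$ there is a unique $c=c_\mu^\delta>0$ for which the problem
\begin{equation}\label{sw}
\left\{\begin{array}{l}
c\vp'-\vp''=\vp(1-\delta-\vp-a\psi),\quad \vp'<0\quad (\xi\in\R),\\
c\psi'-d\psi''=\rho\psi(1+2\delta-\psi-b\vp),\quad \psi'>0\quad(\xi>0),\\
\vp(-\infty)=1-\delta,\quad \vp(\infty)=0,\quad \psi(\infty)=1+2\delta,\\
\psi=0\ \ (\xi\le0),\quad \mu\psi'(0+)=c
\end{array}\right.
\end{equation}
has a solution. The speed $c_\mu^\delta$ is continuous in $(\mu,\delta)$, and $c_\mu:=c^0_\mu$ is strictly increasing in $\mu$. If in \eqref{P} the species $v$ occupies all of $\R^N$, $\liminf_{r\to\infty}v_0>0$, and $u$ spreads, then $g(t)/t\to c_\mu$.
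\end{prop}

Theorem \ref{main} rests on the next result, which also covers weak competition. It places no restriction on $d,\rho,\mu,\nu$, and it allows $\tilde S$ to have the same coefficients as $S$.

\begin{theo}\label{edge}
Suppose that $b<1$, $a\ne1$, and $S$ is locked. Then there is $\kappa>0$, depending only on $S$, such that
\begin{itemize}
\item[(i)] every $\tilde S\succ S$ satisfies $\liminf_{t\to\infty}[\tilde g(t)-g(t)]/t\ge\kappa$;
\item[(ii)] every $\tilde S\prec S$ satisfies $\liminf_{t\to\infty}[\tilde h(t)-h(t)]/t\ge\kappa$.
\end{itemize}
In both cases $\liminf_{t\to\infty}|\tilde g(t)-\tilde h(t)|/t\ge\kappa$, so $\tilde S$ is not locked.
\end{theo}

Thus each of $\mu,\nu,a,b$ has at most one locking value when the other coefficients and the data are fixed. Our last theorem shows that this value necessarily depends on the data.

\begin{theo}\label{exist}
Let $a>1>b$. Problem \eqref{P} has a locked solution if and only if $c_\mu<s_\nu$. In that case every locked initial datum is a limit of data of type {\rm (E)} and of data of type {\rm (C)}, and the locked data form a nowhere dense set. Every locked solution satisfies
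\begin{equation}\label{speeds}
c_\mu\le\liminf_{t\to\infty}\frac{g(t)}t\le\limsup_{t\to\infty}\frac{g(t)}t<\min\{k_\mu,s_\nu\}.
\end{equation}
\end{theo}

Our method grows out of \cite{DWZ}. There one semi-wave is slid over another, in the manner of \cite{BN}, and a semi-wave with a modified tail serves as a barrier. We slide a modified copy of the locked solution itself, which is not known to be a traveling wave. An outward translation favors both species, whereas the order $\succ$ favors $u$ and hinders $v$. Near the front of $v$, the translate of $S$ therefore differs from $\tilde S$ by a margin proportional to the shift. An explicit corrector carries this margin to the front of $u$, where it lets the shift grow. Behind the fronts we use a constant perturbation, as in Fife and McLeod \cite{FM}.

Sharp thresholds for single equations were proved in \cite{Z,DM,DLou}, with one-dimensional scalar tools that are not available for \eqref{P}. Closer in spirit is Pol\'a\v cik \cite{Pol}, who combined a sign-changing spatial derivative with exponential separation to prove the instability of threshold solutions of scalar equations. Our barrier plays the same role, without any linear theory for the free boundaries.

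Section 2 contains the proof of Theorem \ref{edge}. In Section 3 we use semi-waves to show that (E) and (C) persist under perturbation, and we deduce Theorems \ref{main} and \ref{exist}.

\section{Locked fronts}

We first recall some standard facts. Problem \eqref{P} has a unique global classical solution \cite[Appendix]{DW1}. Comparison with the logistic ODE shows that $u,v$ are bounded and that
\begin{equation}\label{le1}
\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1,\qquad \limsup_{t\to\infty}\|v(t,\cdot)\|_\infty\le1 .
\end{equation}
The usual quadratic barrier at the front \cite{DL0,DG} bounds $g'$ and $h'$ independently of $t$. The $L^p$ estimates, applied near the fronts in the variables $r-g(t)$ and $r-h(t)$, then give, for a fixed $\alpha\in(0,1)$,
\begin{equation}\label{reg}
0<g',h'\le C,\quad \|u(t,\cdot)\|_{C^{1+\alpha}([0,g(t)])}+\|v(t,\cdot)\|_{C^{1+\alpha}([0,h(t)])}\le C\quad(t\ge1).
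\end{equation}
These estimates also give uniform H\"older continuity in $t$. Together with uniqueness, their finite-time versions show that $(u,v,g,h)$ depends continuously on $\mu,\nu$ and the data, uniformly on bounded time intervals.

\begin{lem}[Comparison]\label{cp}
If $\tilde S\succ S$, then for all $t>0$,
\[
\tilde g>g,\quad \tilde h<h,\quad \tilde u>u\mbox{ in }[0,\tilde g),\quad \tilde v<v\mbox{ in }[0,h).
\]
\end{lem}

\begin{proof}
The non-strict inequalities are the usual comparison principle for \eqref{P} (see \cite{GW,DW1}). For $r<g(t)$ the function $w=\tilde u-u\ge0$ satisfies
\[
w_t-d\Delta w-\rho(1-\tilde u-u-\tilde b\tilde v)w=\rho u(bv-\tilde b\tilde v)\ge0 .
\]
Suppose that $w(t_1,r_1)=0$ with $t_1>0$ and $r_1<g(t_1)$. The strong maximum principle gives $w\equiv0$ for $t\le t_1$ and $r\le g(t)$. Hence $\tilde g=g$, $\tilde\mu=\mu$ and $bv=\tilde b\tilde v$ there. In particular $\tilde b=b$ and $\tilde v(t_1,0)=v(t_1,0)$. The same argument for $v-\tilde v$ now shows that all coefficients and data coincide, which is excluded. So $w>0$ for $r<g(t)$.

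If $\tilde g(t_1)=g(t_1)$, the Hopf lemma gives $\tilde g'(t_1)>g'(t_1)$. This contradicts $\tilde g\ge g$ for $t<t_1$. The proof for $v$ and $h$ is the same.
\end{proof}

\begin{lem}\label{har}
Let $(w,f)$ be $(u,g)$ or $(v,h)$, with $f(\infty)=\infty$. Given $\eta>0$ and $R\ge1$, there is $c>0$ such that the following holds for all large $t_1$. If $f'(t_1)\ge\eta$, or if $w(t_1,r_1)\ge\eta$ for some $r_1\ge f(t_1)-R$, then
\[
w(t,r)\ge c\min\{f(t)-r,1\}\quad\mbox{for } 1\le t-t_1\le R+1,\ \ 0\le f(t)-r\le R .
\]
\end{lem}

\begin{proof}
By \eqref{reg}, the first hypothesis implies the second with a smaller $\eta$, and the second keeps $r_1$ a fixed distance away from $f(t_1)$. For $-R-1<y<0$, the function $w(t,f(t)+y)$ is a positive solution of a linear uniformly parabolic equation whose coefficients are bounded independently of $t_1$. The Harnack inequality gives a lower bound on compact subsets for $t_1+\frac12\le t\le t_1+R+1$. The barrier of the Hopf lemma extends it to a linear lower bound up to $y=0$.
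\end{proof}

\begin{lem}\label{pers}
If $b<1$ and $g_\infty=\infty$, there is $c_0>0$ such that, for all large $t$,
\[
g'(t)\ge c_0,\qquad u(t,r)\ge c_0\min\{g(t)-r,1\}\quad(0\le r\le g(t)).
\]
\end{lem}

\begin{proof}
Put $m=(1-b)/2$ and $\omega=\sqrt{\rho m/(8d)}$. By \eqref{le1}, we can choose $T$ so large that $F(u,v)\ge\rho u(m-u)$ for $t\ge T$ and $g(T)>(N-1+\pi)/\omega$. Let $\zeta(y)=\sin^2\omega y$ on $[-\pi/\omega,0]$. For $|\beta|\le2d\omega$,
\[
d\zeta''+\beta\zeta'+\tfrac12\rho m\zeta=2d\omega^2+\beta\omega\sin2\omega y\ge0 .
\]
Hence, for $0<\delta\le m/2$ and $t\ge T$, the bump $\delta\zeta(r-Y(t))$ is a subsolution for $u$ whenever $g(T)\le Y\le g$ and $0\le Y'\le d\omega$.

{\bf Step 1}. The estimate near the front.

Call a time $t_1\ge T$ \emph{fast} if $g'(t_1)\ge d\omega$. By Lemma \ref{har}, we may fix $\delta$ so that
\begin{equation}\label{bump}
u(t,\cdot)\ge\delta\zeta(\cdot-g(t))
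\end{equation}
holds at $t=T$, and at $t=t_1+1$ for every fast $t_1$. Since we may take $Y=g$, \eqref{bump} persists across any time interval with no fast time in its interior.

Let $t\ge T+2$. Either $[t-2,t-1]$ contains a fast time, or \eqref{bump} holds at time $t-1$. In both cases Lemma \ref{har} gives
\[
u(t,r)\ge c\min\{g(t)-r,1\}\quad\mbox{for } 0\le g(t)-r\le\pi/\omega+1,
\]
with $c$ independent of $t$. In particular $g'(t)\ge\mu c$.

{\bf Step 2}. The estimate behind the front.

After decreasing $\delta$, \eqref{bump} holds for every $t\ge T+2$. A bump with constant $Y$ stays below $u$ at all later times. Therefore
\[
u(t,r)\ge\delta\quad\mbox{for } g(T+2)\le r+\pi/(2\omega)\le g(t).
\]
On the remaining fixed ball, a small positive constant is a subsolution that lies below $u$ on the parabolic boundary.
\end{proof}

Let $(u_*,v_*)=(1,0)$ if $a>1>b$, and $(u_*,v_*)=\big(\frac{1-b}{1-ab},\frac{1-a}{1-ab}\big)$ if $a,b<1$.

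\begin{lem}\label{rear}
Suppose that $b<1$ and $g_\infty=\infty$. Assume that $a>1$, or that $a<1$ and $S$ is locked. Then $(u,v)(t,r)\to(u_*,v_*)$ uniformly as $t\to\infty$ and $g(t)-r\to\infty$.
\end{lem}

\begin{proof}
Let $t_n\to\infty$ and $g(t_n)-|x_n|\to\infty$. A subsequence of $(u,v)(t_n+t,|x_n+x|)$ converges locally uniformly in $\R\times\R^N$ to a pair $(U,V)$. Here $U$ solves the first equation of \eqref{P} and $V$ is a weak subsolution of the second. Moreover $c_0\le U\le1$ and $0\le V\le1$.

Compare $(U,V)$ with the solution of the kinetic ODE that equals $(c_0,1)$ at time $-T$. That solution converges to $(u_*,v_*)$, so letting $T\to\infty$ gives $U\ge u_*$ and $V\le v_*$. This finishes the case $a>1$.

If $a<1$ and $S$ is locked, then $V$ is a solution, and $\inf V>0$ by Lemma \ref{pers} with the species exchanged. Comparison with the ODE solution starting from $(1,\inf V)$ gives the opposite inequalities.
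\end{proof}

In the rest of this section $b<1$, $a\ne1$, $S$ is locked, and $L:=\sup|g-h|$.

\begin{lem}\label{lock}
There are $c_0>0$ and $\ell\in(0,1]$, and for each $R\ge1$ there is $c_R>0$, such that for $(w,f)=(u,g)$ and $(w,f)=(v,h)$ and all large $t$,
\begin{align}
&f'\ge c_0,\qquad -w_r\ge c_0\quad\mbox{in }[f-\ell,f],\label{slope}\\
&w\ge c_R\min\{f-r,1\}\quad\mbox{in }[f-R,f].\label{low}
\end{align}
Moreover, as $t\to\infty$ and $g(t)-r\to\infty$,
\begin{equation}\label{wake}
|u-u_*|+|v-v_*|+|u_r|+|v_r|\to0 .
\end{equation}
\end{lem}

\begin{proof}
For $u$, \eqref{low} is contained in Lemma \ref{pers}, which also gives $g'\ge c>0$ for large $t$. As $|g-h|\le L$, every late time interval of length $4L/c+1$ contains a time at which $h'\ge c/2$. Lemma \ref{har} then gives \eqref{low} for $v$. Now \eqref{slope} follows from \eqref{low} and \eqref{reg}, and \eqref{wake} follows from Lemma \ref{rear} and \eqref{reg} by interpolation.
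\end{proof}

Next we construct the corrector. For $\xi\ge0$ write
\[
y=\xi-g(t),\qquad z=\xi-h(t),\qquad (A_{ij})=\begin{pmatrix}F_u&-F_v\\-G_u&G_v\end{pmatrix},
\]
where the derivatives are evaluated at $(u,v)(t,\xi)$. Then $A_{12}=\rho bu\ge0$, $A_{21}=av\ge0$, and $|A_{ij}|\le\Lambda$ for some $\Lambda$. Put $B=2+\sup_{t\ge1}(g'+h')$.

\begin{lem}\label{corr}
There are $R,M,\lambda>0$ and bounded continuous functions $P,Q$ on $\R$, of class $C^2$ on $(-\infty,0]$ and $(-\infty,-\ell]$ respectively, such that
\begin{gather*}
P=Q=-1\mbox{ in }(-\infty,-R],\\
P=0\mbox{ in }[0,\infty),\qquad Q=0\mbox{ in }[-\ell/2,\infty),\qquad P'(0-)=-M,
\end{gather*}
and, for all large $t$ and all $|\beta|\le B$,
\begin{align}
dP''(y)+\beta P'(y)+A_{11}P(y)+A_{12}Q(z)&\ge\lambda\quad\mbox{if } y<0,\label{I}\\
Q''(z)+\beta Q'(z)+A_{22}Q(z)+A_{21}P(y)&\ge\lambda\quad\mbox{if } z<-\ell.\label{II}
\end{align}
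\end{lem}

\begin{proof}
At $(u_*,v_*)$ the row sums of $(A_{ij})$ are $-\rho u_*(1-b)$ and either $1-a$ (if $a>1$) or $-v_*(1-a)$ (if $a<1$). They are negative. By \eqref{wake}, there are $\lambda,R_0>0$ such that, for large $t$,
\begin{equation}\label{row}
A_{i1}+A_{i2}\le-\lambda\quad(i=1,2)\qquad\mbox{if } y\le-R_0 .
\end{equation}
Set $R=R_0+2L+3$. Since $|y-z|\le L$, \eqref{row} applies whenever $y+R\le1$ or $z+R\le1$. Fix an integer $M\ge3$ with
\[
\min\{d,1\}M(M-1)-BMR-\Lambda R^2\ge2\Lambda+\lambda .
\]
The function $E(s)=(\max\{s,0\})^M$ then satisfies
\begin{equation}\label{E}
\min\{d,1\}E''-B|E'|-\Lambda E\ge
\begin{cases}0,&s\le1,\\ 2\Lambda+\lambda,&1\le s\le R.\end{cases}
\end{equation}

We take $P=P_1-1$ and $Q=Q_1-1$, with $P_1,Q_1\ge0$ given by
\[
P_1(y)=\begin{cases}E(y+R),&y\le-L-2,\\E(1-y),&-L-1\le y\le0,\\1,&y\ge0,\end{cases}
\qquad
Q_1(z)=\begin{cases}KE(z+R),&z\le-\ell,\\1,&z\ge-\ell/2.\end{cases}
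\]
In the gaps we use any nonnegative interpolation with the stated regularity. The constant $K\ge1$ is chosen below, after $P_1$ has been fixed. The left side of \eqref{I} equals
\[
\big[dP_1''+\beta P_1'+A_{11}P_1\big]+A_{12}Q_1-(A_{11}+A_{12}).
\]

If $y\notin[-L-2,-L-1]$, this is at least $\lambda$. Indeed, use \eqref{E} and \eqref{row} when $y+R\le1$, and use \eqref{E} and $|A_{11}+A_{12}|\le2\Lambda$ otherwise. The same argument proves \eqref{II} for all $z<-\ell$.

If $y\in[-L-2,-L-1]$, then $-2L-2\le z\le-1$, so $Q_1(z)\ge K$. Also $A_{12}\ge\rho b\,c_{L+2}$ by \eqref{low}. The other terms are bounded independently of $K$, so \eqref{I} holds for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Lemma \ref{lock}, and the signs of the off-diagonal entries and row sums used in Lemma \ref{corr}, are symmetric in the two species. Hence (ii) follows from the proof of (i) by exchanging $u$ and $v$. The final assertion follows from (i), (ii), Lemma \ref{cp} and $|g-h|\le L$. We prove (i).

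We will choose, in this order, a small $\ep\in(0,1)$, a large $R_1\ge R+L$, a large $t_0$, and a small $\tau_0\in(0,1)$. Only $\tau_0$ will depend on $\tilde S$. For $t\ge t_0$ define $\tau(t)$ and $\theta(t)$ by
\begin{equation}\label{tau}
\theta=\frac{\ep\tau}{1+\tau},\qquad \tau'=\ep\theta,\qquad \tau(t_0)=\tau_0 .
\end{equation}
Then
\[
0<\theta\le\ep\min\{\tau,1\},\quad 0<\theta'\le\ep^2\theta,\quad \tau\le1+\ep^2t,\quad \tau(t)/t\to\ep^2 .
\]
For $r\ge g(t)-R_1$ put $\xi=r-\tau(t)$, let $y$ and $z$ be as above, and define
\[
\ul u(t,r)=u(t,\xi)+\theta P(y),\qquad \ol v(t,r)=v(t,\xi)-\theta Q(z).
\]
We require
\begin{equation}\label{eps}
\ep^2\le c_0/4,\qquad \ep<\mu M,\qquad \ep\|Q\|_\infty<\tfrac\ell2\min\{c_0,c_R\}.
\end{equation}
The first condition and \eqref{slope} give $r>\xi\ge c_0t/2$ when $t_0$ is large. The third, with \eqref{low} and $Q=-1$ on $(-\infty,-R]$, gives $\ol v>0$ for $z\le-\ell$.

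{\bf Step 1}. Differential inequalities.

Let $\beta_1=\tau'+g'+d(N-1)/r$ and $\beta_2=\tau'+h'+(N-1)/r$. Both lie in $[0,B]$ for large $t_0$. For $y<0$, the equation for $u$ at $(t,\xi)$ gives
\begin{align*}
\ul u_t-d\Delta\ul u-F(\ul u,\ol v)={}&-\theta\big[dP''+\beta_1P'+A_{11}P+A_{12}Q\big]\\
&-\tau'u_r+\theta'P+\frac{d(N-1)\tau}{r\xi}\,u_r+O(\theta^2).
\end{align*}
Similarly, for $z<-\ell$,
\begin{align*}
\ol v_t-\Delta\ol v-G(\ul u,\ol v)={}&\theta\big[Q''+\beta_2Q'+A_{22}Q+A_{21}P\big]\\
&-\tau'v_r-\theta'Q+\frac{(N-1)\tau}{r\xi}\,v_r+O(\theta^2).
\end{align*}
Since $\tau=\theta(1+\tau)/\ep$, the second line of each identity is at most
\[
C_1\big(\ep+(\ep t)^{-1}\big)\theta
\]
in absolute value, where $C_1$ is independent of $\ep,R_1,t_0,\tau_0$. We fix $\ep$ satisfying \eqref{eps} and $C_1\ep<\lambda/2$, and we require $C_1/(\ep t_0)<\lambda/2$. Lemma \ref{corr} then yields
\begin{equation}\label{strict}
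\ul u_t-d\Delta\ul u<F(\ul u,\ol v)\quad(y<0),\qquad \ol v_t-\Delta\ol v>G(\ul u,\ol v)\quad(z<-\ell).
\end{equation}

{\bf Step 2}. Inequalities that follow from $\tilde u\ge u$ and $\tilde v\le v$ alone.

If $z\ge-\ell$, then $v(t,\cdot)$ is nonincreasing on $[\xi,\infty)$ by \eqref{slope}. If moreover $z\le-\ell/2$, then
\[
v(t,\xi)-v(t,r)\ge c_0\min\{\tau,\ell/2\}\ge\tfrac12c_0\ell\min\{\tau,1\}>\theta\|Q\|_\infty .
\]
As $Q(z)=0$ for $z\ge-\ell/2$, we obtain
\begin{equation}\label{window}
\tilde v\le\ol v\quad\mbox{for } z\ge-\ell,\qquad \tilde v<\ol v\quad\mbox{for } z=-\ell .
\end{equation}

By \eqref{wake}, we can fix $R_1$, and then $t_0$, so that the quantity in \eqref{wake} is at most $\ep/4$ for $t\ge t_0$ and $r\le g(t)-R_1$. At $r=g(t)-R_1$ we have $P(y)=Q(z)=-1$ and
\[
|u(t,r)-u(t,\xi)|+|v(t,r)-v(t,\xi)|\le\frac\ep4\min\{\tau,2\}\le\frac{3\ep\tau}{4(1+\tau)}<\theta .
\]
Therefore
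\begin{equation}\label{left}
\tilde u>\ul u\quad\mbox{and}\quad\tilde v<\ol v\qquad\mbox{at } r=g(t)-R_1 .
\end{equation}

{\bf Step 3}. Sliding.

We claim that, for all $t\ge t_0$,
\begin{equation}\label{claim}
\tilde u>\ul u\ \mbox{ in }[g-R_1,\,g+\tau],\qquad \tilde v<\ol v\ \mbox{ in }[g-R_1,\,h+\tau-\ell].
\end{equation}
By Lemma \ref{cp}, this holds at $t_0$ if $\tau_0$ is small. Suppose that it first fails at $t_*>t_0$. At that time $\tilde g\ge g+\tau$. Also $\tilde u\ge\ul u$ and $\tilde v\le\ol v$ for all $r\ge g-R_1$, by \eqref{window} and because $\ul u=0$ for $y\ge0$. Equality holds at some point $r_*$ of one of the two intervals in \eqref{claim}. By \eqref{window} and \eqref{left}, only three cases remain.

\emph{Case 1}: $\tilde u=\ul u$ at a point with $g-R_1<r_*<g+\tau$. Then $r_*<\tilde g$, and at $(t_*,r_*)$,
\[
\ul u_t-d\Delta\ul u\ge\tilde u_t-d\Delta\tilde u=\rho\tilde u(1-\tilde u-\tilde b\tilde v)\ge F(\ul u,\ol v).
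\]
This contradicts \eqref{strict}.

\emph{Case 2}: $\tilde v=\ol v$ at a point with $g-R_1<r_*<h+\tau-\ell$. Since $\ol v>0$ there, $r_*<\tilde h$, and
\[
\ol v_t-\Delta\ol v\le\tilde v_t-\Delta\tilde v=\tilde v(1-\tilde v-\tilde a\tilde u)\le G(\ul u,\ol v).
\]
This also contradicts \eqref{strict}.

\emph{Case 3}: $\tilde u=\ul u=0$ at $r_*=g+\tau$. Then $\tilde g=g+\tau$ at $t_*$, while $\tilde g>g+\tau$ before. Hence $\tilde g'\le g'+\ep\theta$ at $t_*$. On the other hand, $\tilde u\ge\ul u$ to the left of $r_*$, so
\[
\tilde g'\ge-\mu\tilde u_r\ge-\mu\ul u_r=g'+\mu M\theta .
\]
This contradicts \eqref{eps}.

Thus \eqref{claim} holds. In particular $\tilde g>g+\tau$ for all $t\ge t_0$, which proves (i) with $\kappa=\ep^2$.
\end{proof}

\section{Sharp threshold}

Throughout this section $a>1>b$ are fixed, and ``open'' refers to $\mu,\nu$ and the initial data. Lemmas \ref{bounds}--\ref{chase} are variants of results in \cite{GW,DW1,DW2}. We prove them because we need their stability under perturbation.

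\begin{lem}\label{bounds}
We have $\limsup_{t\to\infty}g/t\le k_\mu$ and $\limsup_{t\to\infty}h/t\le s_\nu$. The species $u$ spreads if and only if $g(t)\ge R_c$ for some $t$. This is an open condition, and it implies $\liminf_{t\to\infty}g/t\ge c_\mu$.
\end{lem}

\begin{proof}
The upper bounds follow by comparison with the one-species problems. Suppose that $g$ reaches $R_c$. Then it later exceeds $R^*\sqrt{d/(\rho m)}$ for some $m<1-b$. By \eqref{le1}, $F(u,v)\ge\rho u(m-u)$ for large $t$, so $u$ spreads by Proposition \ref{known}(i). As $g$ is strictly increasing, the condition is open.

Now take $t_1$ with $g(t_1)>R_c$. Consider the problem in which $v$ occupies $\R^N$, with initial data $u(t_1,\cdot)$ and the constant $\|v(t_1,\cdot)\|_\infty$. Its first species spreads for the same reason, and by comparison its front lies behind $g(t_1+\cdot)$. Proposition \ref{known}(ii) gives the lower bound.
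\end{proof}

\begin{lem}\label{excl}
If $u$ spreads and $g-h$ is unbounded above, then {\rm (E)} holds. The set where $u$ spreads and {\rm (E)} holds is open. For every $\mu,\nu$ it contains data satisfying \eqref{Rc}.
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{mass}
\frac{d}{dt}\Big(\int_0^{h}v\,r^{N-1}dr+\frac{h^N}{N\nu}\Big)=\int_0^hG(u,v)\,r^{N-1}dr .
\end{equation}

Given $\ep>0$, Lemma \ref{rear} provides $T$ and $R$ such that $v\le\ep$ and $au\ge1$ for $t\ge T$ and $r\le g(t)-R$. If $g-h\ge R$ at a time $t\ge T$, then $\|v(t,\cdot)\|_\infty\le\ep$. For small $\ep$ and large $T$, interpolation with \eqref{reg} and Lemma \ref{pers} give $h'(t)<c_0\le g'(t)$. So the inequality $g-h\ge R$ persists. From then on $G(u,v)\le0$, and $h$ is bounded by \eqref{mass}. This proves the first assertion.

For the others, fix $H>0$ and $m\in(1/a,1)$. Choose $H'>\max\{H+1,R_c\}$ so large that the positive Dirichlet solution $w<m$ of $-d\Delta w=\rho w(m-w)$ in $\{r<H'\}$ exceeds $1/a$ for $r\le H+1$ (see \cite{DMa}). Choose $\ep\in(0,1-m)$ with $H^N(1+\nu\ep)<(H+1)^N$. Suppose that at some time $t_1\ge0$,
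\begin{equation}\label{win}
h<H,\qquad \|v\|_\infty<\ep,\qquad u>1-\ep\ \mbox{ in }[0,H'] .
\end{equation}
As long as $v<\ep$ and $h<H+1$, we have $u\ge w$, and hence $G(u,v)\le0$. So $\|v\|_\infty$ does not increase, and \eqref{mass} gives $h^N\le H^N(1+\nu\ep)$. Both inequalities therefore hold forever. Thus (E) holds, and $u$ spreads because $H'>R_c$.

Condition \eqref{win} is open, and it can be imposed at $t_1=0$. Conversely, if $u$ spreads and $h_\infty<H$, then \eqref{win} holds at large times by Lemma \ref{rear}.
\end{proof}

\begin{lem}\label{esc}
Let $c_\mu<c<s<s_\nu$. There are $\delta,D>0$ such that the following holds for all Stefan coefficients $(\mu',\nu')$ close to $(\mu,\nu)$. Suppose that, at some time $t_1\ge0$ and for some $x_0>\max\{g(t_1),D\}$,
\begin{equation}\label{run}
\|u\|_\infty<1+\delta,\qquad v>1-\delta\ \mbox{ in }[x_0,x_0+D].
\end{equation}
Then $\limsup_{t\to\infty}g/t\le c$ and $\liminf_{t\to\infty}h/t\ge s$.
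\end{lem}

\begin{proof}
{\bf Step 1}. A barrier for the front of $u$.

Choose $\mu_1>\mu$ and a small $\delta_1>0$ with $c_1:=c_{\mu_1}^{\delta_1}<c$, and let $(\vp,\psi)$ be the corresponding solution of \eqref{sw}. Let $a\psi(\xi_0)=1$ and $\eta=\delta_1\vp(\xi_0)$. For $X(t)=X_0+c_1(t-t_1)$ put
\[
\ol u=\psi(X(t)-r),\qquad \ul v=\max\{\vp(X(t)-r)-\eta,0\}.
\]
Since $\psi'>0$ and $b\eta\le2\delta_1$, we have $\ol u_t-d\Delta\ol u\ge F(\ol u,\ul v)$ for $r<X$. Where $\vp>\eta$, the inequality $\vp'<0$ gives
\begin{align*}
G(\ol u,\ul v)-(\ul v_t-\Delta\ul v)&\ge(\vp-\eta)(1-\vp+\eta-a\psi)-\vp(1-\delta_1-\vp-a\psi)\\
&\ge\delta_1\vp-\eta(1-a\psi)\ge0 .
\end{align*}
The last inequality holds because $a\psi\ge1$ on $[\xi_0,\infty)$ and $\delta_1\vp\ge\eta$ on $(-\infty,\xi_0]$. Fix $D_1>0$ with $\vp(D_1)<\eta$ and $\psi(D_1)>1+\delta_1$.

{\bf Step 2}. A barrier for the front of $v$.

Choose $s_1\in(s,s_\nu)$ so that the solution $q$ of \eqref{q}, with $s_1$ in place of $s$, satisfies $q_1:=q(-z_{s_1})\in(1-\delta_1,1)$. Continue $q$ to the left of $-z_{s_1}$ as a $C^2$ function by solving $q''+q(1-q)=0$. By conservation of energy it reaches $0$ at a finite point $-D_2$, and $q'>0$ in $(-D_2,-z_{s_1})$. Hence
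\[
q''+\beta q'+q(1-q)\ge0\quad\mbox{in }(-D_2,0)\quad\mbox{for all }\beta\in[0,s_1].
\]
Take $D>D_1+D_2+1$ with $(N-1)/D\le s_1-s$, and let $Y(t)=Y_0+s(t-t_1)$ with $Y_0\ge D+D_2$. Then $q(r-Y(t))$ is a subsolution of the logistic equation for $Y-D_2<r<Y$. Moreover $Y'<-\nu'q'(0)$ for $\nu'$ close to $\nu$.

{\bf Step 3}. Comparison.

Set
\[
\delta=\min\{\delta_1,1-q_1\},\qquad X_0=x_0+D_1,\qquad Y_0=X_0+D_2+1,\qquad Z(t)=Y(t)-z_{s_1}.
\]
By \eqref{run}, at time $t_1$ we have $g<X$, $h>Y$, $u\le\ol u$, $v\ge\ul v$ in $[0,Z]$, and $v\ge q(\cdot-Y)$ in $[Y-D_2,Y]$.

Suppose that $g=X$ for the first time at $t_2>t_1$. On $[t_1,t_2]$, $u$ vanishes for $r\ge Y-D_2$, because $s>c_1$. The one-species comparison principle gives $h\ge Y$ and $v\ge q(\cdot-Y)$ there. In particular
\[
v(t,Z(t))\ge q_1>\ul v(t,Z(t)).
\]
At $r=0$ we have $\ol u_r\le0$ and $\ul v=0$. The comparison principle for the competitive system in $\{r\le Z(t)\}$ therefore gives $u\le\ol u$ on $[t_1,t_2]$. For $\mu'<\mu_1$ it follows that
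\[
g'(t_2)\le\mu'\psi'(0+)<c_1=X',
\]
which is impossible at a first meeting time. Hence $g<X$, and so $h\ge Y$, for all $t\ge t_1$.
\end{proof}

\begin{lem}\label{chase}
If $c_\mu<s_\nu$, $u$ spreads, and $h-g$ is unbounded above, then {\rm (C)} holds. The set where {\rm (C)} holds is open. Whenever $c_\mu<s_\nu$, it contains data satisfying \eqref{Rc}.
\end{lem}

\begin{proof}
Let $c_\mu<c<s<s_\nu$, and take $\delta,D$ from Lemma \ref{esc}. Let $t_n\to\infty$ be the first time at which $h-g=n$. Then $h'(t_n)\ge g'(t_n)\ge c_0$. By \eqref{reg}, $v(t_n,h(t_n)+\cdot)$ lies above a fixed continuous function $w_0\ge0$, $w_0\not\equiv0$, supported in $[-1,0]$.

Choose $J$, and then $T$, so large that the Dirichlet solution of $w_t=w_{yy}+w(1-w)$ in $(-J,0)$ with datum $w_0$ exceeds $1-\delta/2$ at time $T$ on an interval of length $D$. For large $n$ and $t\in[t_n,t_n+T]$, \eqref{reg} shows that $g(t)<h(t_n)-J$. Thus $v$ solves the logistic equation on $[h(t_n)-J,h(t_n)]$, with a drift $(N-1)/r$ that tends to $0$ as $n\to\infty$. By comparison and \eqref{le1}, \eqref{run} holds at time $t_n+T$ for large $n$. Since $c$ and $s$ are arbitrary, Lemmas \ref{esc} and \ref{bounds} give (C).

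Now suppose that (C) holds. We have just seen that \eqref{run} holds at some time. For nearby coefficients and data, \eqref{run} still holds, $u$ still spreads, and $c_\mu<s_\nu$ remains true. Then $h-g\to\infty$ by Lemma \ref{esc}, and (C) follows from the first part. Finally, \eqref{run} can be imposed at $t_1=0$ with $g_0=R_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $S$ be locked. Apply Theorem \ref{edge} with $u_0$ replaced by $2u_0$ and by $u_0/2$. Together with Lemma \ref{bounds}, this gives
\[
c_\mu\le\liminf_{t\to\infty}g/t\le\limsup_{t\to\infty}g/t\le\min\{k_\mu,s_\nu\}-\kappa .
\]
This proves \eqref{speeds}, and shows that $c_\mu<s_\nu$ is necessary.

Conversely, let $c_\mu<s_\nu$. The data satisfying \eqref{Rc} form a connected set, on which $u$ spreads. By Lemmas \ref{excl} and \ref{chase}, (E) and (C) define disjoint, nonempty, relatively open subsets of it. Hence some datum belongs to neither. By the same lemmas, $g-h$ and $h-g$ are both bounded above for this datum, so it is locked.

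For any locked datum, replace $u_0$ by $(1\pm\ep)u_0$. For small $\ep>0$, $u$ still spreads. Theorem \ref{edge} and Lemmas \ref{excl} and \ref{chase} give (E) for the upper sign and (C) for the lower sign. Thus the locked data lie on the boundary of the open set in Lemma \ref{excl}, and the boundary of an open set is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{edge}, at most one $S_\sigma$ is locked. Assume that $u$ spreads for all $\sigma$. By Lemmas \ref{cp} and \ref{excl}, the set of $\sigma$ for which (E) holds has the form $I\cap(\sigma^*,\infty)$. This proves (i).

Let $\sigma<\sigma^*$, and take $\sigma'\in(\sigma,\sigma^*)$. If $S_\sigma$ were locked, Theorem \ref{edge}(i) would give $g-h\to\infty$ for $S_{\sigma'}$. Then (E) would hold at $\sigma'$, which is false. So $S_\sigma$ is not locked. Since $g-h$ is bounded above by Lemma \ref{excl}, $h-g$ is unbounded above. Lemma \ref{chase} gives (C) if $c_\mu<s_\nu$.

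As (E) fails at $\sigma'$, Lemmas \ref{bounds} and \ref{excl} show that $c_\mu\le s_\nu$ at $\sigma'$. If $\mu$ or $\nu$ is strictly monotone in $\sigma$, this inequality is strict at $\sigma$. This proves (ii).

Finally, let $\sigma^*\in I$. If $S_{\sigma^*}$ is locked, then $c_\mu<s_\nu$ by Theorem \ref{exist}. Conversely, suppose that $c_\mu<s_\nu$ at $\sigma^*$. Since (E) fails at $\sigma^*$, $g-h$ is bounded above. If $h-g$ were unbounded above, Lemma \ref{chase} would give (C) in a neighborhood of $\sigma^*$, contrary to (i). Hence $S_{\sigma^*}$ is locked.
\end{proof}

\begin{rem}{\rm
The solution of \eqref{tau} satisfies
\[
\tau+\ln\tau=\tau_0+\ln\tau_0+\ep^2(t-t_0).
\]
A perturbation that admits the initial shift $\tau_0$ therefore displaces a front by one unit within a time $O(|\ln\tau_0|)$. This exponential instability is consistent with the absence of locked fronts from the computations in \cite{KLSD}.}
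\end{rem}

\begin{rem}{\rm
We have not shown that a locked solution has an asymptotic speed or approaches a traveling wave; only the bounds \eqref{speeds} are proved. When $c_\mu=s_\nu$, locking is impossible, but our arguments do not decide whether the fronts can separate at a sublinear rate. Theorem \ref{edge} uses the linear stability of the state left behind the fronts, and it does not cover the case $a=1$ or the strong competition case $a,b>1$.}
\end{rem}

\end{document}
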